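\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Navier--Stokes equations with a flapping flag]{Existence and uniqueness of solutions to the Navier--Stokes equations with a flapping flag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a heavy inextensible elastic flag, clamped at one end and free at the other, in a two-dimensional viscous incompressible flow. Both the geometric nonlinearity and the nonlinear inertia of the flag are kept in full. For a flag without internal damping we construct a unique local strong solution. It persists until the flag touches itself or the wall if the rotary inertia is positive; if the rotary inertia is zero, it is global for small data and weak wind. For a flag with any positive Kelvin--Voigt damping, we prove that arbitrary finite energy data generate a unique weak solution up to the first contact, and that this solution is strong for positive times.
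\end{abstract}

\maketitle

\section{Introduction}

A flag of unit length in a planar fluid is a curve $\Gamma(t)=X([0,1],t)$, parametrized by arclength $s$. Write $X_s=\tau=(\cos\theta,\sin\theta)$, $n=\tau^\perp=(-\sin\theta,\cos\theta)$ and $\kappa=\theta_s$. The flag and the fluid, which fills a domain $\Omega$, obey
\begin{gather}
u_t+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0,\quad \dv u=0\quad\text{in }\Omega\setminus\Gamma(t),\label{eq1}\\
mX_{tt}=\big(\sigma\tau+(\alpha\theta_{tt}-\kappa_s-\beta\kappa_{st})n\big)_s+(\mathbb S^+-\mathbb S^-)n,\label{eq2}\\
u(X,t)=X_t,\qquad |X_s|=1.\label{eq3}
\end{gather}
Here $u$ is the velocity, $p$ the pressure, $\sigma$ the unknown tension, and $\mathbb S^\pm$ are the traces of $\nu(\nabla u+\nabla u^T)-pI$ on the two sides of $\Gamma(t)$, with $n$ pointing to the $+$ side. The constants $\nu,m>0$ are the viscosity and the mass of the flag, $\alpha\ge0$ is its rotary inertia, and $\beta\ge0$ its Kelvin--Voigt damping. The wind is prescribed on $\partial\Omega$, one end of the flag is clamped, and the other is free:
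\begin{equation}\label{bc}
\begin{gathered}
u=U\ \text{ on }\partial\Omega,\qquad X=0,\ \theta=0\ \text{ at }s=0,\\
\sigma=\kappa+\beta\kappa_t=\alpha\theta_{tt}-\kappa_s-\beta\kappa_{st}=0\ \text{ at }s=1.
\end{gathered}
\end{equation}

Since the soap film experiments of Zhang--Childress--Libchaber--Shelley \cite{ZCLS}, this system and its close variants, usually with $\alpha=\beta=0$, have been a standard model of fluid--structure interaction. See the simulations \cite{ZP,CY,HSS} and the survey of Shelley--Zhang \cite{SZ}. To our knowledge, the existence and uniqueness of its solutions has remained open, even for a short time and for any choice of $\alpha$ and $\beta$.

The existing theory for viscous fluids and thin structures concerns mostly a linear beam or shell which bounds the fluid and moves in one prescribed direction. We refer to Beir\~ao da Veiga \cite{BdV}, Chambolle et al.\ \cite{CDEG}, Grandmont--Hillairet \cite{GH} and Breit--Gaudin \cite{BG}, and, for undamped beams, to Badra--Takahashi \cite{BT}, Schwarzacher--Su \cite{SS} and Liu \cite{Liu}. Nonlinear extensible structures were treated by Cheng--Shkoller \cite{CS}, Kampschulte--Schwarzacher--Sperone \cite{KSS} and Tong--Wei \cite{TW}. None of these structures has a free end inside the fluid.

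For inextensible curves, the dynamics without fluid was studied by Caflisch--Maddocks \cite{CM} and Burchard--Thomas \cite{BuT}, and, for a truncated cantilever model, by Deliyianni--Webster \cite{DW}. Garc\'ia-Ju\'arez--Kuo--Mori \cite{GKM} solved the problem of a closed massless curve in Stokes flow. The two works closest to ours are recent. Zhou \cite{Zhou} proved well-posedness for an open filament with free ends, when neither the filament nor the fluid has inertia; the energy then decreases and no flapping is possible. Deliyianni--Lasiecka--Webster \cite{DLW} obtained local strong solutions for a truncated cantilever, without its nonlinear inertia, in a linearized potential flow.

Three difficulties meet in (\ref{eq1})--(\ref{bc}). The fluid domain has a moving slit, at whose tips $H^2$ estimates for the Stokes system fail. The constraint $|X_s|=1$ makes the inertia of the flag quasilinear. Finally, when $\beta=0$, the flag has no dissipation of its own.

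In this paper, $\Omega\subset\mathbb R^2$ is a bounded simply connected Lipschitz domain containing the origin, and $U\in H^1(\Omega)$ is divergence free and independent of time. We write $\|\cdot\|_r$ for $L^r$ norms, and $L^2_\sigma$, $H^1_{0,\sigma}$ for the closures in $L^2$, $H^1$ of the divergence free fields in $C_c^\infty(\Omega)$. Primes are $s$-derivatives. We describe the flag by $w=\int_0^s\theta$, in the space
\[
Y=\{a\in H^2(0,1):a(0)=a'(0)=0\},\qquad \|a\|_Y=\|a''\|_2 .
\]
Thus $w$ determines $\theta=w'$, $\kappa=w''$ and $X[w]=\int_0^s\tau$. Let $H$ be the completion of $Y$ for $\|a\|_H^2=\|a\|_2^2+\alpha\|a'\|_2^2$. The velocity of the flag is $X_t=R(w)w_t$, where
\begin{equation}\label{R}
R(w)a=an+\int_0^sa\kappa\tau,\qquad\text{so that}\quad R(w)a=\int_0^sa'n\ \text{ for }a\in Y.
\end{equation}
We call $w$ \emph{contact-free} if
\[
d(w):=\min\Big\{\operatorname{dist}(\Gamma,\partial\Omega),\ \inf_{r\ne s}\frac{|X(s)-X(r)|}{|s-r|}\Big\}>0,
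\]
and we say that \emph{contact occurs at} $T^*$ if $\liminf_{t\uparrow T^*}d(w(t))=0$. The virtual velocities of the system form the space
\[
\cT(w)=\{(\varphi,a)\in H^1_{0,\sigma}\times Y:\ \varphi\circ X[w]=R(w)a\}.
\]
The pressure and the tension do no work on $\cT(w)$. Multiplying (\ref{eq1}) by $\varphi$ and (\ref{eq2}) by $R(w)a$, and adding, leads to the following definition.

\begin{definition}\label{def}
Let $w\in C([0,T];Y)$ be contact-free at every time, with $w(0)=w_0$. Let $u-U\in H^1_{0,\sigma}$ and $u\circ X=X_t$ for a.e.\ $t$. Put
\[
\mathcal Q(u,w;\varphi,a)=\int_\Omega\big((u\cdot\nabla)u\cdot\varphi+\nu\nabla u:\nabla\varphi\big)+(w+\beta w_t,a)_Y .
\]

(i) The pair $(u,w)$ is a \emph{strong solution} with data $(u_0,w_0,\zeta_0)$ if
\[
u\in W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;H^1),\quad w\in W^{1,\infty}(0,T;Y)\cap W^{2,\infty}(0,T;H),
\]
$(u,w_t)|_{t=0}=(u_0,\zeta_0)$, and, for a.e.\ $t$ and all $(\varphi,a)\in\cT(w(t))$,
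\begin{equation}\label{strong}
\int_\Omega u_t\cdot\varphi+\int_0^1\big(mX_{tt}\cdot R(w)a+\alpha w_{tt}'a'\big)+\mathcal Q(u,w;\varphi,a)=0.
\end{equation}

(ii) For $\beta>0$, it is a \emph{weak solution} with these data if
\[
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\quad w\in H^1(0,T;Y)\cap W^{1,\infty}(0,T;H),
\]
and
\begin{multline}\label{weak}
\int_0^T\Big(\mathcal Q(u,w;\varphi,a)-\int_\Omega u\cdot\varphi_t-\int_0^1\big(mX_t\cdot(R(w)a)_t+\alpha w_t'a_t'\big)\Big)dt\\
=\int_\Omega u_0\cdot\varphi(0)+\int_0^1\big(mR(w_0)\zeta_0\cdot R(w_0)a(0)+\alpha\zeta_0'a'(0)\big)
\end{multline}
for all $(\varphi,a)\in L^\infty(0,T;H^1\times Y)\cap H^1(0,T;L^2\times H)$ which vanish at $T$ and belong to $\cT(w(t))$ for a.e.\ $t$.
\end{definition}

Our first theorem concerns the flag without damping.

\begin{theorem}\label{thm1}
Let $\beta=0$ and $\alpha\ge0$. Let $w_0\in Y$ be contact-free, $\zeta_0\in Y$, $u_0-U\in H^1_{0,\sigma}$ and $u_0\circ X[w_0]=R(w_0)\zeta_0$. Assume that, for some $K$,
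\begin{equation}\label{comp}
|\mathcal Q(u_0,w_0;\varphi,a)|\le K(\|\varphi\|_2+\|a\|_H)\quad\text{for all }(\varphi,a)\in\cT(w_0).
\end{equation}
Then there is a maximal time $T^*\in(0,\infty]$ such that (\ref{eq1})--(\ref{bc}) has a unique strong solution on $[0,T]$ for every $T<T^*$. Moreover:

(i) If $\alpha>0$ and $T^*<\infty$, then contact occurs at $T^*$.

(ii) If $\alpha=0$ and $T^*<\infty$, then contact occurs at $T^*$, or $\int_0^{T^*}\|\kappa_t\|_2^2dt=\infty$.

(iii) Let $\alpha=0$ and $[0,1]\times\{0\}\subset\Omega$. There are $\varepsilon_0,c,C>0$, depending only on $\Omega,m,\nu$, such that if
\[
\varepsilon:=\|u_0\|_{H^1}+\|w_0\|_Y+\|\zeta_0\|_Y+K+\|U\|_{H^1}\le\varepsilon_0,
\]
then $T^*=\infty$ and $\|u(t)\|_{H^1}+\|w(t)\|_Y\le C(\varepsilon e^{-ct}+\|U\|_{H^1})$.
\end{theorem}

With damping, finite energy is all that is needed.

\begin{theorem}\label{thm2}
Let $\beta>0$ and $\alpha\ge0$. Let $w_0\in Y$ be contact-free, $\zeta_0\in H$ and $u_0-U\in L^2_\sigma$. Assume that $u_0\cdot n=R(w_0)\zeta_0\cdot n$ on the flag, in the sense that the stream function $\psi_0$ of $u_0$ satisfies $(\psi_0\circ X[w_0])'=R(w_0)\zeta_0\cdot n$.

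Then there is $T^*\in(0,\infty]$ such that (\ref{eq1})--(\ref{bc}) has a unique weak solution on $[0,T]$ for every $T<T^*$. It is strong on $[t_0,T]$ for every $t_0\in(0,T)$, and $(u,w_t)\in C([0,T^*);L^2\times H)$. If $T^*<\infty$, then contact occurs at $T^*$.
\end{theorem}

\begin{remark}
(i) Condition (\ref{comp}) says that the initial acceleration has finite energy. By (\ref{strong}), every strong solution satisfies it at almost every time. Integration by parts shows that it holds whenever $u_0\in H^2(\Omega)$, $w_0\in H^4$ and $w_0''(1)=w_0'''(1)=0$. Theorem \ref{thm2} does not even require the initial flow to adhere to the flag. It covers, for instance, a straight flag at rest placed in a uniform stream parallel to it.

(ii) Apart from Theorem \ref{thm1}(iii), the wind, the data and the deflection may be arbitrarily large. We do not continue solutions beyond contact. When $\alpha=\beta=0$ and the data are large, we do not exclude the second alternative in Theorem \ref{thm1}(ii).
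\end{remark}

The proof rests on a system of coordinates $z$ for $\cT(w)$ in which the no-slip condition, incompressibility and inextensibility all hold identically, while the bending energy remains a fixed quadratic form. The problem then becomes an evolution equation on fixed spaces, containing neither $p$ nor $\sigma$. We differentiate it in time only, so the singularities at the tips never have to be examined. A single inequality for the difference of two solutions, Proposition \ref{prop32}, gives both the higher order estimates and uniqueness.

Several tools are borrowed. The Piola transform for moving domains goes back to Inoue--Wakimoto \cite{IW}. Differentiating Galerkin approximations in time is the method of Kiselev--Ladyzhenskaya, see \cite{Lad}, and was applied to an undamped beam in \cite{SS}. Time weights were used for the uniqueness of weak fluid--rigid body motions by Glass--Sueur \cite{GS}. Lemma \ref{gron} is a variant of a Gronwall inequality of Li \cite[Lemma 2.5]{Li}.

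Section \ref{sec2} contains three auxiliary lemmas. The coordinates, the Galerkin scheme and its uniform estimates are the subject of Section \ref{sec3}, and the theorems are proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We write $A\lesssim B$ for $A\le CB$, and $\nabla^\perp=(-\partial_2,\partial_1)$. Since $\Omega$ is simply connected, $H^1_{0,\sigma}=\nabla^\perp H^2_0$, $L^2_\sigma=\nabla^\perp H^1_0$, and $U=\nabla^\perp\Psi$ with $\Psi\in H^2$ of mean zero. For compact $\cK\subset\Omega$, choose $\chi_\cK\in C_c^\infty(\Omega)$ equal to $1$ near $\cK$, and put $U_\cK=\nabla^\perp((1-\chi_\cK)\Psi)$. Then $U_\cK$ vanishes near $\cK$, $U-U_\cK\in H^1_{0,\sigma}$, and $\|U_\cK\|_{H^1}\le C_\cK\|U\|_{H^1}$.

Let $f\mapsto\tilde f$ be a linear extension from $(0,1)$ to $\mathbb R$, by reflection and cut-off, which is bounded on $C^1$ and on $H^r$ for $0\le r\le2$. Fix an even $\varrho\in C_c^\infty(\mathbb R)$ with integral one, and set
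\[
Sf(x)=\int\varrho(r)\tilde f(x_1+rx_2)\,dr,\qquad I_0=[0,1]\times\{0\}.
\]

\begin{lemma}\label{ext}
On $(-1,2)\times(-1,1)$ one has
\begin{gather*}
\|Sf\|_2+\|x_2Sf\|_{H^1}\lesssim\|f\|_2,\qquad \|Sf\|_{H^1}+\|x_2Sf\|_{H^2}\lesssim\|f\|_{H^{1/2}},\\
\|Sf\|_{H^2}\lesssim\|f\|_{H^{3/2}},\qquad\|Sf\|_{C^1}\lesssim\|f\|_{C^1},\qquad\|Sf\|_{W^{2,3}}\lesssim\|f\|_{H^2}.
\end{gather*}
On $I_0$, $Sf=f$ and $\nabla Sf=(f',0)$ if $f\in H^{3/2}$, while $\nabla(x_2Sf)=(0,f)$ if $f\in H^{1/2}$.
\end{lemma}

\begin{proof}
In the variable $x_1$, $S$ is the Fourier multiplier $\hat\varrho(kx_2)$. The $L^2$-based bounds follow from Plancherel's theorem and
\[
\int_{-1}^1|x_2^j\hat\varrho^{(l)}(kx_2)|^2dx_2\lesssim(1+|k|)^{-2j-1}.
\]
The $C^1$ bound is clear. Young's inequality gives $\|\nabla^2Sf(\cdot,x_2)\|_3\lesssim|x_2|^{-1/6}\|f\|_{H^2}$, whence the last bound. The traces are computed for smooth $f$, using $\int r\varrho=0$, and extend by density.
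\end{proof}

The next lemma is the Lions--Magenes lemma with a time dependent scalar product.

\begin{lemma}\label{LM}
Let $\cW\subset\cH$ be Hilbert spaces, with dense and continuous inclusion. Let $M\in H^1(0,T;L(\cH,\cH^*))$ be symmetric and uniformly coercive. Suppose that $y\in L^\infty(0,T;\cH)\cap L^2(0,T;\cW)$ and $f:=\frac{d}{dt}(My)\in L^2(0,T;\cW^*)$. Then $y\in C([0,T];\cH)$, and $M(y,y)$ is absolutely continuous, with
\[
\tfrac{d}{dt}M(y,y)=2\langle f,y\rangle-\dot M(y,y).
\]
\end{lemma}

\begin{proof}
Reflect $M$ and $y$ evenly at $0$ and $T$, and let the subscript $\epsilon$ denote mollification in time. By Friedrichs' commutator lemma, $\frac{d}{dt}(My_\epsilon)-f_\epsilon\to0$ in $L^1(0,T;\cH^*)$. The formula holds for functions that are smooth in time. Applied to $y_\epsilon-y_{\epsilon'}$, it shows that $y_\epsilon$ is Cauchy in $C([0,T];\cH)$. Applied to $y_\epsilon$, it gives the assertion in the limit.
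\end{proof}

\begin{lemma}\label{gron}
Let $e\ge0$ be continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$, with $e(0)=0$. Let $D,g,h\ge0$, with $D$, $g$ and $\sqrt t\,h$ integrable. If
\[
\dot e+D\le ge+h\sqrt e\int_0^t\sqrt D,
\]
then $e\equiv0$.
\end{lemma}

\begin{proof}
Put $\eta=e+\int_0^tD$. Since $\int_0^t\sqrt D\le\sqrt{t\eta}$, we have $\dot\eta\le(g+\sqrt t\,h)\eta$. As $\eta(0+)=0$, Gronwall's inequality gives $\eta=0$.
\end{proof}

\section{Galerkin approximation}\label{sec3}

\subsection{Local coordinates}
Fix a contact-free $\bar w\in Y$, with curve $\bar\Gamma=\bar X([0,1])$ and frame $(\bar\tau,\bar n)$. Choose a smooth field $\mathbf n:\mathbb R\to\mathbb R^2$ with $|\mathbf n-\bar n|\le\frac14$ on $[0,1]$, and put $\Theta(x)=S\bar X(x)+x_2\mathbf n(x_1)$. This map belongs to $C^1\cap W^{2,3}$ and is injective on $I_0$, where $\nabla\Theta=(\bar\tau,\mathbf n)$ has determinant at least $\frac34$. Hence it is a diffeomorphism from a neighbourhood of some closed rectangle $P$, containing $I_0$ in its interior, onto a subset of $\Omega$. Take a smooth $\chi$, compactly supported in the interior of $P$ and equal to $1$ near $I_0$, and define
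\[
\Ext f=(\chi Sf)\circ\Theta^{-1},\qquad \Phi_w=\mathrm{id}+\Ext(X[w]-\bar X),
\]
where $\Ext f$ is extended by zero. Choose $\delta>0$ so small that, for $w$ in the convex set
\[
\cO=\{w\in Y:\|w'-\bar w'\|_\infty<2\delta\},
\]
one has $n\cdot\mathbf n\ge\frac12$ and $\|\nabla\Phi_w-I\|_\infty\le\frac14$. Then $\Phi_w$ is a diffeomorphism of $\Omega$, equal to the identity outside $\Theta(P)$. Moreover,
\begin{equation}\label{axis}
\Phi_w\circ\Theta=X[w],\qquad\nabla(\Phi_w\circ\Theta)=(\tau,\mathbf n)\qquad\text{on }I_0 .
\end{equation}
In particular, every $w\in\cO$ is contact-free. We call this construction the \emph{chart at} $\bar w$, and write $F=\nabla\Phi_w$, $J=\det F$, $\nabla_wf=(\nabla f)F^{-1}$ and $U_*=U_{\Theta(P)}$. Compositions with $\Theta^{\pm1}$ and $\Phi_w^{\pm1}$ preserve $L^r$, $H^1$, $H^2$ and $W^{2,3}$.

Let $Z=\{\psi\in H^2_0(\Omega):\nabla\psi=0\text{ on }\bar\Gamma\}$, and
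\[
\cW=Y\times Z,\qquad\cH=H\times\{\psi\in H^1_0(\Omega):\psi\text{ is constant on }\bar\Gamma\}.
\]
The inclusion $\cW\subset\cH$ is compact. It is also dense, because the smooth functions which are constant near the $C^1$ arc $\bar\Gamma$ are dense in the second factor of $\cH$. We denote the first component of $z$ by $z_1$, and identify $a\in Y$ with $(a,0)\in\cW$. For $z=(a,\psi)$ set
\begin{gather*}
|z|=\|a\|_H+\|\nabla\psi\|_2,\qquad\|z\|=|z|+\|a\|_{H^{1/2}}+\|\nabla^2\psi\|_2,\\
\|z\|_\cW=\|z\|+\|a\|_Y,\qquad\|z\|_*=(|z|\,\|z\|)^{1/2},\qquad
[a]=\begin{cases}\|a\|_Y,&\alpha=0,\\ \|a\|_{H^1},&\alpha>0.\end{cases}
\end{gather*}
With $\eta=R(w)a$, $g=\int_0^s\eta\cdot n$ and $h=\eta\cdot\mathbf n^\perp$, define
\[
L(w)a=\big(\chi(Sg+x_2Sh)\big)\circ\Theta^{-1},\qquad q(w)z=J^{-1}F\,\nabla^\perp\big(\psi+L(w)a\big).
\]
Below, $D(\cdot)[b]$ is the derivative with respect to $w$ in the direction $b\in Y$. Constants may depend on $m,\nu,\alpha,\beta,\Omega$, on the chart, and on upper bounds for $\|U\|_{H^1}$ and $\|w\|_Y$.

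\begin{lemma}\label{chart}
Let $w\in\cO$.

(i) The map $z\mapsto(\varphi,z_1)$, where $\varphi=(q(w)z)\circ\Phi_w^{-1}$, is a bijection of $\cW$ onto $\cT(w)$.

(ii) The following depend smoothly on $w$, with derivatives bounded on bounded subsets of $\cO$: the map $\Phi_w\in W^{2,3}$; the operator $R(w)$ on $H^r(0,1)$ for $r=0,\frac12,1$; the operator $L(w)$ from $L^2$ to $H^1$ and from $H^{1/2}$ to $H^2$; and the operator $q(w)$ from $\cH$ to $L^2$ and from $(\cW,\|\cdot\|)$ to $H^1$.

(iii) One has
\[
|z|^2\simeq\|\varphi\|_2^2+m\|R(w)z_1\|_2^2+\alpha\|z_1'\|_2^2,\qquad\|z\|^2\lesssim\|\nabla\varphi\|_2^2+\alpha|z|^2.
\]
\end{lemma}

\begin{proof}
(i) Every $\varphi\in H^1_{0,\sigma}$ is $\nabla^\perp(\hat\psi\circ\Phi_w^{-1})$ for a unique $\hat\psi\in H^2_0$, and then $\varphi\circ\Phi_w=J^{-1}F\nabla^\perp\hat\psi$. By (\ref{axis}),
\[
\nabla(\hat\psi\circ\Theta)=\big((\varphi\circ X)\cdot n,\ (\varphi\circ X)\cdot\mathbf n^\perp\big)\quad\text{on }I_0 .
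\]
The vectors $n$ and $\mathbf n^\perp$ are independent. Hence $\varphi\circ X=R(w)a$ if and only if this gradient is $(g',h)$. By Lemma \ref{ext}, this means that $\hat\psi-L(w)a\in Z$.

(ii) The maps $w\mapsto\tau,n\in H^1(0,1)$ are smooth. Functions in $H^1(0,1)$ are multipliers of $L^2$ and $H^1$, and $(\kappa,a)\mapsto\int_0^s\kappa a$ is bounded from $L^2\times H^r$ to $H^r$ for $r=0,1$. This gives the claim for $R$, the case $r=\frac12$ following by interpolation. The claims for $\Phi_w$ and $L$ now follow from Lemma \ref{ext}. The claim for $q$ follows because $W^{1,3}(\Omega)$ is an algebra of multipliers of $L^2$ and $H^1$.

(iii) If $\eta=R(w)a$, then $a=\eta\cdot n+\int_0^s\kappa\,\eta\cdot\tau$. Thus $\|a\|_2\lesssim\|\eta\|_2$ and, by the trace theorem, $\|a\|_{H^{1/2}}\lesssim\|\eta\|_{H^{1/2}}\lesssim\|\nabla\varphi\|_2$. It remains to use (ii) and
\begin{equation}\label{inv}
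\nabla^\perp\psi=JF^{-1}(\varphi\circ\Phi_w)-\nabla^\perp L(w)a.\qedhere
\end{equation}
\end{proof}

For $x,y,z\in\cW$, omitting the argument $w$ when it is clear, we define
\begin{align*}
M(z,y)&=\int_\Omega J\,qz\cdot qy+\int_0^1(mRz_1\cdot Ry_1+\alpha z_1'y_1'),\\
A(z,y)&=\nu\int_\Omega J\,\nabla_wqz:\nabla_wqy,\\
B(x,z,y)&=\int_\Omega J\Big(Dq[x_1]z+\big((qx-D\Phi[x_1])\cdot\nabla_w\big)qz\Big)\cdot qy\\
&\quad+m\int_0^1DR[x_1]z_1\cdot Ry_1,\\
G(z,y)&=\int_\Omega\big((U_*\cdot\nabla)qz+(qz\cdot\nabla)U_*\big)\cdot qy,\\
\ell(y)&=-\int_\Omega\big(\nu\nabla U_*:\nabla qy+(U_*\cdot\nabla)U_*\cdot qy\big).
\end{align*}
On the support of $U_*$ we have $\Phi_w=\mathrm{id}$ and $qz=\nabla^\perp\psi$. So $G$ and $\ell$ do not depend on $w$, and
\begin{equation}\label{wind}
\begin{gathered}
|\ell(y)|\lesssim\|U\|_{H^1}\|y\|,\qquad|G(z,y)|\lesssim\|U\|_{H^1}\|z\|\,\|y\|,\\
|G(y,y)|\lesssim\|U\|_{H^1}|y|\,\|y\|.
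\end{gathered}
\end{equation}
Since $\dv_wqx=0$ and $DJ[b]=J\dv_wD\Phi[b]$, an integration by parts gives
\begin{equation}\label{metric}
DM[x_1](z,y)=B(x,z,y)+B(x,y,z).
\end{equation}

\begin{lemma}\label{forms}
For $w\in\cO$, $b\in Y$ and $x,y,z\in\cW$,
\begin{align}
|DM[b](z,y)|&\lesssim\min\{\|b\|_Y|z|\,|y|,\ [b]\,\|z\|_*\|y\|_*\},\label{DM}\\
|DA[b](z,y)|&\lesssim\|b\|_Y\|z\|\,\|y\|,\label{DA}\\
|B(x,z,y)|&\lesssim\big(\|x_1\|\,\|z\|_*+\|x\|_*\|z\|\big)\|y\|_*\notag\\
&\quad+\min\{[x_1]\,|z|,\ \|x_1\|\,[z_1]\}\,|y|,\label{B}\\
|DB[b](z,z,y)|&\lesssim\|b\|_Y\big(\|z\|\,\|z\|_*\|y\|_*+[z_1]\,|z|\,|y|\big),\label{DB}\\
|B(z,y,z)|+|B(z,z,y)|&\lesssim|z|\,\|z\|_\cW\|y\|.\label{BW}
\end{align}
\end{lemma}

\begin{proof}
The first bound in (\ref{DM}), and (\ref{DA}), follow from Lemma \ref{chart}(ii). For the others, note that $D\Phi[b]=\Ext(Rb)$. Lemma \ref{ext} and Ladyzhenskaya's inequality $\|f\|_4^2\lesssim\|f\|_2\|f\|_{H^1}$ give, for $z=(a,\psi)$,
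\begin{gather}
\|qz\|_4+\|\nabla(\psi+La)\|_4+\|D\Phi[a]\|_4\lesssim\|z\|_*,\label{L4}\\
\|DJ[b]\|_2+\|D(J^{-1}F)[b]\|_2\lesssim\|b\|_{H^{1/2}}.\label{DJ}
\end{gather}
For $a,b\in Y$ and $\eta=Ra$, formula (\ref{R}) yields $Dh[b]=DR[b]a\cdot\mathbf n^\perp$ and
\begin{equation}\label{Dg}
DR[b]a=-\int_0^sa'b'\tau,\qquad Dg[b]=\int_0^sDR[b]a\cdot n-\int_0^sb'\,\eta\cdot\tau .
\end{equation}
We claim that $\mu(b,a):=\|DR[b]a\|_2+\|DL[b]a\|_{H^1}$ satisfies
\begin{equation}\label{mu}
\mu(b,a)\lesssim\min\big\{\|b\|_Y\|a\|_2,\ \|b\|_{H^1}\|a\|_{H^1},\ \|b\|_{H^{1/2}}\|a\|_Y\big\}.
\end{equation}
By Lemma \ref{ext}, $\mu(b,a)\lesssim\|DR[b]a\|_2+\|Dg[b]\|_{H^{1/2}}$. The first bound in (\ref{mu}) is contained in Lemma \ref{chart}(ii), and the second is read off from (\ref{Dg}). For the third, the symmetry $DR[b]a=DR[a]b$ gives $\|DR[b]a\|_2\lesssim\|a\|_Y\|b\|_2$. Also,
\[
\int_0^sb'\,\eta\cdot\tau=b\,\eta\cdot\tau-\int_0^sb\,(\eta\cdot\tau)',
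\]
and the right side has $H^{1/2}$ norm at most $C\|b\|_{H^{1/2}}\|\eta\cdot\tau\|_{H^1}$. This proves (\ref{mu}).

Using the first and third bounds in (\ref{mu}) if $\alpha=0$, and the second if $\alpha>0$, we get
\[
\mu(x_1,z_1)\lesssim\min\{[x_1]\,|z|,\ \|x_1\|\,[z_1]\}.
\]
Now
\[
Dq[b]z=D(J^{-1}F)[b]\,\nabla^\perp(\psi+La)+J^{-1}F\,\nabla^\perp DL[b]a .
\]
By (\ref{L4}) and (\ref{DJ}), the integral of the first term against $Jqy$ is at most $C\|b\|_{H^{1/2}}\|z\|_*\|y\|_*$. That of the second is at most $C\mu(b,a)|y|$. The transport term in $B$ is at most $C\|x\|_*\|z\|\,\|y\|_*$ by (\ref{L4}). This proves (\ref{B}), and the same bounds prove the second part of (\ref{DM}).

For (\ref{DB}), differentiate each of these terms once more in the direction $b$. By Lemma \ref{chart}(ii), the bounds (\ref{L4}), (\ref{DJ}) and the first bound in (\ref{mu}) hold for the differentiated quantities, with an extra factor $\|b\|_Y$. The same is true of the second bound in (\ref{mu}), because differentiating $\tau$, $n$ or $\eta$ in (\ref{Dg}) only inserts a factor $b'\in L^\infty$ under an integral.

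Finally, $\|Dq[z_1]y\|_2+\|DR[z_1]y_1\|_2\lesssim\|z_1\|_Y|y|$ and (\ref{L4}) give (\ref{BW}) for $B(z,y,z)$. For $B(z,z,y)$ use (\ref{metric}) and (\ref{DM}).
\end{proof}

As long as $w(t)\in\cO$, we represent a solution by $(w,z)$, where
\begin{equation}\label{rep}
u=U_*+(q(w)z)\circ\Phi_w^{-1},\qquad\dot w=z_1 .
\end{equation}
The data of Theorem \ref{thm1} correspond in this way to some $z_0\in\cW$. Those of Theorem \ref{thm2} correspond to some $z_0\in\cH$: the condition on $\psi_0$ says precisely that the function $\psi$ in (\ref{inv}) is constant on $\bar\Gamma$.

By the chain rule, $(u_t+(u\cdot\nabla)u)\circ\Phi_w$ equals
\[
q\dot z+Dq[z_1]z+\big((U_*+qz-D\Phi[z_1])\cdot\nabla_w\big)(U_*+qz),
\]
and $X_{tt}=R\dot z_1+DR[z_1]z_1$. In view of Lemma \ref{chart} and (\ref{inv}), $(u,w)$ is therefore a strong solution if and only if $z\in W^{1,\infty}(0,T;\cH)\cap L^\infty(0,T;\cW)$, $z(0)=z_0$, and, for a.e.\ $t$ and all $y\in\cW$,
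\begin{equation}\label{abs}
M(\dot z,y)+A(z,y)+B(z,z,y)+G(z,y)+(w+\beta z_1,y_1)_Y=\ell(y).
\end{equation}
By (\ref{metric}), this equation can be written as
\begin{equation}\label{absw}
\tfrac{d}{dt}M(z,y)-B(z,y,z)+A(z,y)+G(z,y)+(w+\beta z_1,y_1)_Y=\ell(y).
\end{equation}

Next let $(u,w)$ be a weak solution. Then $z\in L^\infty(0,T;\cH)\cap L^2(0,T;\cW)$. For $y\in\cW$ and a smooth cut-off $\vartheta(t)$, take $\varphi=\vartheta\,(qy)\circ\Phi_w^{-1}$ and $a=\vartheta y_1$. This pair is admissible in (\ref{weak}), since
\[
\varphi_t\circ\Phi_w=\dot\vartheta\,qy+\vartheta\big(Dq[z_1]y-(D\Phi[z_1]\cdot\nabla_w)qy\big)\in L^2(0,T;L^2).
\]
Inserting it, and integrating the convective term by parts, we find that (\ref{absw}) holds in the sense of distributions, with initial value $M(w_0)(z_0,y)$. By (\ref{BW}), $\frac{d}{dt}(Mz)\in L^2(0,T;\cW^*)$. Lemma \ref{LM} then shows that $z\in C([0,T];\cH)$ and $z(0)=z_0$.

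\subsection{The scheme and its solvability}
Let the initial position satisfy $\|w_0'-\bar w'\|_\infty<\delta$. Choose increasing finite dimensional spaces $Y_N\subset Y$ and $Z_N\subset Z$ with dense unions, such that $w_0\in Y_1$, and put $\cW_N=Y_N\times Z_N$. If $\beta=0$, we arrange that $z_0\in\cW_1$ and set $z_{0N}=z_0$. If $\beta>0$, we take $z_{0N}\in\cW_N$ converging to $z_0$ in $\cH$, with $|z_{0N}|\le|z_0|+1$.

We look for $(w_N,z_N)\in Y_N\times\cW_N$, starting from $(w_0,z_{0N})$, such that $\dot w_N=z_{N,1}$ and (\ref{abs}) holds for all $y\in\cW_N$. Since $M(w)$ is positive definite, this is an autonomous ordinary differential equation with smooth coefficients. It has a unique smooth solution as long as $w_N$ stays in $\cO$ and the solution stays bounded. In the rest of this section we drop the index $N$, and write
\begin{gather*}
E_0=\tfrac12M(z,z)+\tfrac12\|w\|_Y^2,\qquad E_1=M(\dot z,\dot z)+\|z_1\|_Y^2,\\
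\lambda(z)=\|U\|_{H^1}+\|z\|+[z_1].
\end{gather*}

\begin{proposition}\label{prop31}
There is $T_1\in(0,1]$, depending on the initial data only through an upper bound for $\|w_0\|_Y+|z_0|$, such that the approximate solutions exist on $[0,T_1]$ and satisfy
\begin{gather}
\sup_{[0,T_1]}\big(|z|+\|w\|_Y\big)+\int_0^{T_1}\big(\|z\|^2+\beta\|z_1\|_Y^2\big)dt\le C,\label{en}\\
\|z\|_\cW^2\le C(1+E_1).\label{ell}
\end{gather}
\end{proposition}

\begin{proof}
Take $y=z$ in (\ref{abs}), and put $v=(qz)\circ\Phi_w^{-1}$. By (\ref{metric}),
\begin{equation}\label{enid}
\dot E_0+\nu\|\nabla v\|_2^2+\beta\|z_1\|_Y^2=-\int_\Omega\big(\nu\nabla U_*:\nabla v+((U_*+v)\cdot\nabla)U_*\cdot v\big).
\end{equation}
The right side is at most $\frac\nu2\|\nabla v\|_2^2+C(1+\|v\|_2^2)$, where $C$ depends only on $\nu$, $\Omega$ and $\|U_*\|_{H^1}$. Gronwall's inequality bounds $E_0$, and in particular $\|w\|_Y$, for $t\le1$. Lemma \ref{chart}(iii) then gives (\ref{en}) as long as $w\in\cO$. Moreover,
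\begin{equation}\label{GN}
\|w'(t)-w'(t')\|_\infty\lesssim\|w(t)-w(t')\|_2^{1/4}\|w(t)-w(t')\|_Y^{3/4}\lesssim|t-t'|^{1/4}.
\end{equation}
So $w$ cannot reach $\partial\cO$ before a time $T_1$ as stated. Finally,
\begin{equation}\label{E0dot}
\dot E_0=M(\dot z,z)+\tfrac12DM[z_1](z,z)+(w,z_1)_Y
\end{equation}
is bounded in modulus by $CE_1^{1/2}$. Hence (\ref{enid}) implies (\ref{ell}).
\end{proof}

From now on, constants may also depend on a bound for $|z|+\|w\|_Y$ along the solutions considered.

\subsection{Uniform estimates}
We first compare two solutions.

\begin{proposition}\label{prop32}
Let $(w,z)$ and $(\tilde w,\tilde z)$ take their positions in $\cO$ on some time interval. Assume either that both are approximate solutions with the same $N$, or that $(w,z)$ is a strong or weak solution and $(\tilde w,\tilde z)$ a strong solution. Put $y=z-\tilde z$, $b=w-\tilde w$ and $e=M(w)(y,y)+\|b\|_Y^2$. Then
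\begin{multline}\label{diff}
\dot e+c\big(\|y\|^2+\beta\|y_1\|_Y^2\big)\\
\le C\big(\alpha+\lambda(\tilde z)^2\big)e+2\big|\big(M(w)-M(\tilde w)\big)(\dot{\tilde z},y)\big|.
\end{multline}
\end{proposition}

\begin{proof}
Write $\hat M=M(w)-M(\tilde w)$, and define $\hat A$ and $\hat B$ likewise. Forms without a hat are evaluated at $w$. Subtract the two equations and test with $y$. For a weak solution this is done by applying Lemma \ref{LM} to $y$, using (\ref{absw}) for $z$ and (\ref{abs}) for $\tilde z$. We have $B(z,z,y)-B(\tilde z,\tilde z,y)=B(z,y,y)+B(y,\tilde z,y)$. By (\ref{metric}), the term $B(z,y,y)$ cancels the term $\frac12DM[z_1](y,y)$ produced by differentiating $M$. Therefore
\begin{multline*}
\tfrac12\dot e+A(y,y)+\beta\|y_1\|_Y^2\\
=-B(y,\tilde z,y)-\hat B(\tilde z,\tilde z,y)-\hat A(\tilde z,y)-G(y,y)-\hat M(\dot{\tilde z},y).
\end{multline*}
Let $\lambda=\lambda(\tilde z)$, so that $\|\tilde z\|_*\lesssim\lambda^{1/2}$. By (\ref{wind}), Lemma \ref{forms} and the convexity of $\cO$,
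\begin{align*}
|B(y,\tilde z,y)|+|G(y,y)|&\lesssim\lambda^{1/2}|y|^{1/2}\|y\|^{3/2}+\lambda|y|\,\|y\|,\\
|\hat B(\tilde z,\tilde z,y)|&\lesssim\|b\|_Y\big(\lambda^{3/2}\|y\|_*+\lambda|y|\big)\\
&\lesssim\lambda^2\|b\|_Y^2+\lambda\big(|y|+\|b\|_Y\big)\|y\|,\\
|\hat A(\tilde z,y)|&\lesssim\lambda\|b\|_Y\|y\|.
\end{align*}
Each right side is at most $\epsilon\|y\|^2+C_\epsilon\lambda^2e$. Since $\|y\|^2\lesssim A(y,y)+\alpha|y|^2$ by Lemma \ref{chart}(iii), this proves (\ref{diff}).
\end{proof}

Apply (\ref{diff}) to an approximate solution and its translate in time by $h$, divide by $h^2$, and let $h\to0$. The last term becomes $2|DM[z_1](\dot z,\dot z)|$, which is at most $C\lambda(z)|\dot z|\,\|\dot z\|$ by (\ref{DM}). After Young's inequality we obtain
\begin{equation}\label{E1}
\dot E_1+c\big(\|\dot z\|^2+\beta\|\dot z_1\|_Y^2\big)\le C\big(\alpha+\lambda(z)^2\big)E_1 .
\end{equation}

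\begin{proposition}\label{prop33}
The following bounds hold uniformly in $N$.

(i) If $\beta=0$, then $E_1\le C$ on $[0,T_0]$. Here $T_0=T_1$ if $\alpha>0$. If $\alpha=0$, then $T_0\in(0,T_1]$ depends in addition on an upper bound for $K+\|z_0\|_\cW$.

(ii) If $\beta>0$, then $t^2E_1\le C$ on $[0,T_0]$, with $T_0=T_1$.
\end{proposition}

\begin{proof}
(i) At $t=0$, equation (\ref{abs}) reads
\begin{multline}\label{init}
-M(\dot z(0),y)=\mathcal Q(u_0,w_0;\varphi,y_1)+m\int_0^1DR[\zeta_0]\zeta_0\cdot Ry_1\\
+\int_\Omega J\big(Dq[\zeta_0]z_0-(D\Phi[\zeta_0]\cdot\nabla_w)qz_0\big)\cdot qy,
\end{multline}
where $\varphi=(qy)\circ\Phi_{w_0}^{-1}$. The last two terms are at most $C\|\zeta_0\|_Y\|z_0\|\,|y|$. Taking $y=\dot z(0)$ and using (\ref{comp}), we find
\begin{equation}\label{init2}
|\dot z(0)|\lesssim K+\|\zeta_0\|_Y\|z_0\|.
\end{equation}
If $\alpha>0$, then $[z_1]\lesssim|z|$, so $\int_0^{T_1}\lambda(z)^2\le C$ by (\ref{en}), and (\ref{E1}) bounds $E_1$ on $[0,T_1]$. If $\alpha=0$, then (\ref{ell}) and (\ref{E1}) give $\dot E_1\le C(1+E_1)^2$, which bounds $E_1$ on a shorter interval.

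(ii) Now (\ref{en}) gives $\int_0^{T_1}\|z\|_\cW^2\le C$, and the dissipation in (\ref{E1}) controls $\|\dot z\|_\cW^2$. Taking $y=\dot z$ in (\ref{abs}) and using (\ref{BW}), we get $|\dot z|^2\lesssim(1+\|z\|_\cW)\|\dot z\|_\cW$. Hence
\[
2tE_1\le\epsilon t^2\|\dot z\|_\cW^2+C_\epsilon(1+\|z\|_\cW^2).
\]
Multiplying (\ref{E1}) by $t^2$ therefore yields
\[
\tfrac{d}{dt}(t^2E_1)\le C(1+\|z\|_\cW^2)(1+t^2E_1),
\]
and Gronwall's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop34}
Under the assumptions of Theorem \ref{thm1}(iii), the approximate solutions in the chart at $\bar w=0$ are global, and
\[
|\dot z|+\|z\|_\cW+\|w\|_Y\le C\big(\varepsilon e^{-ct}+\|U\|_{H^1}\big).
\]
\end{proposition}

\begin{proof}
We work on the largest interval on which $\lambda(z)+\|w\|_Y\le\lambda_0$, where $\lambda_0$ is a small constant. In particular, $w$ stays away from $\partial\cO$ there. By (\ref{enid}) and (\ref{wind}),
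\begin{equation}\label{s1}
\dot E_0+c\|z\|^2\le C\|U\|_{H^1}^2 .
\end{equation}
Differentiate (\ref{abs}) in time and test with $y=(z_1,0)\in\cW_N$. The terms coming from $M$ add up to $\frac{d}{dt}M(\dot z,y)-M(\dot z,\dot y)$, and $|M(\dot z,\dot y)|\lesssim|\dot z|^2$. By Lemma \ref{forms} and (\ref{wind}), the other terms containing $\dot z$ are at most $C\|\dot z\|\,\|z_1\|_Y$, and those containing $DA$ or $DB$ are at most $C\lambda_0\|z_1\|_Y^2$. Thus
\begin{equation}\label{s2}
\tfrac{d}{dt}M(\dot z,(z_1,0))+\tfrac12\|z_1\|_Y^2\le C\|\dot z\|^2 .
\end{equation}
Testing (\ref{abs}) itself with $(w,0)\in\cW_N$, and using (\ref{BW}), gives
\begin{equation}\label{s3}
\|w\|_Y\lesssim|\dot z|+\|z\|_\cW+\|U\|_{H^1}.
\end{equation}
For a small fixed $\gamma>0$, the quantity $\cL=E_0+E_1+\gamma M(\dot z,(z_1,0))$ is equivalent to $E_0+E_1$. Adding (\ref{s1}), (\ref{E1}) and $\gamma$ times (\ref{s2}), we get
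\[
\dot\cL+c\big(\|z\|_\cW^2+\|\dot z\|^2\big)\le C\lambda_0^2E_1+C\|U\|_{H^1}^2 .
\]
For small $\lambda_0$, this and (\ref{s3}) imply $\dot\cL+c\cL\le C\|U\|_{H^1}^2$. By (\ref{init2}), $\cL(0)\lesssim\varepsilon^2$. By (\ref{E0dot}) and (\ref{s1}), $\|z\|^2\lesssim\cL+\|U\|_{H^1}^2$. This proves the estimate on the interval considered. If $\varepsilon_0$ is small, the estimate gives $\lambda(z)+\|w\|_Y\le\lambda_0/2$ there, so the interval is $[0,\infty)$.
\end{proof}

\section{Existence and uniqueness}\label{sec4}

We begin by passing to the limit in a single chart.

\begin{proposition}\label{prop41}
Let $T_0$ be as in Proposition \ref{prop33}. If $\beta=0$, there is a strong solution on $[0,T_0]$. If $\beta>0$, there is a weak solution on $[0,T_0]$, which is strong on $[t_0,T_0]$ for every $t_0>0$ and satisfies $|\dot z|\le C/t$.
\end{proposition}

\begin{proof}
Let $t_0=0$ if $\beta=0$, and let $t_0>0$ be arbitrary if $\beta>0$. By Propositions \ref{prop31} and \ref{prop33}, $z_N$ is bounded in $L^2(0,T_0;\cW)$ and in $W^{1,\infty}(t_0,T_0;\cH)\cap L^\infty(t_0,T_0;\cW)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges to some $z$ weakly-$*$ in these spaces and strongly in $C([t_0,T_0];\cH)$. For each $t>0$ we then have $z_N(t)\rightharpoonup z(t)$ in $\cW$, and $w_N(t)\rightharpoonup w(t):=w_0+\int_0^tz_1$ in $Y$. After halving $T_1$ if necessary, (\ref{GN}) ensures that $w(t)\in\cO$.

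The coefficients of (\ref{abs}) are continuous for the norm of $Y$, so we need strong convergence of $w_N$. Fix $t>0$, and put $p_N=w_N+\beta z_{N,1}\in Y_N$ and $p=w+\beta z_1$. Testing (\ref{abs}) with $(a,0)$ and using (\ref{BW}) gives
\[
|(p_N,a)_Y|\le C_t\|a\|_{H^1}\quad\text{for all }a\in Y_N .
\]
Let $\Pi_N$ be the orthogonal projection of $Y$ onto $Y_N$, and $a_N=p_N-\Pi_Np$. Then $a_N\rightharpoonup0$ in $Y$, hence $a_N\to0$ in $H^1$, and
\[
\|a_N\|_Y^2=(p_N,a_N)_Y-(p,a_N)_Y\to0 .
\]
So $p_N(t)\to p(t)$ in $Y$. If $\beta=0$, this says that $w_N(t)\to w(t)$ in $Y$. If $\beta>0$, the bound in $L^2(0,T_0;Y)$ shows that $p_N\to p$ in $L^1(0,T_0;Y)$, and the same conclusion follows by solving $\beta\dot w_N+w_N=p_N$.

By (\ref{DM}), (\ref{DA}), (\ref{DB}) and dominated convergence, we may now replace $w_N$ by $w$ in the coefficients of (\ref{abs}), with an error tending to zero in $L^2(t_0,T_0)$. The terms linear in $z_N$ or $\dot z_N$ converge weakly. For the quadratic term, write
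\[
B(z_N,z_N,y)-B(z,z,y)=B(z_N-z,z_N,y)+B(z,z_N-z,y).
\]
The last term tends to zero by weak convergence. The preceding one tends to zero by (\ref{B}), because $\|z_N-z\|_*\to0$ and $z_{N,1}\to z_1$ in $H^1$ at each positive time. Thus (\ref{abs}) holds a.e.\ for $y\in\bigcup_N\cW_N$, and by density for all $y\in\cW$. Hence (\ref{rep}) defines a strong solution on $[t_0,T_0]$. This completes the proof for $\beta=0$.

Let $\beta>0$. By (\ref{absw}) and (\ref{BW}), $\frac{d}{dt}M(w_N)(z_N,y)$ is bounded in $L^2(0,T_0)$ for each $y\in\bigcup_N\cW_N$. So $M(w(t))(z(t),y)\to M(w_0)(z_0,y)$ as $t\to0$. Lemma \ref{LM} gives $z\in C([0,T_0];\cH)$ and $z(0)=z_0$. To obtain (\ref{weak}), integrate (\ref{strong}) by parts over $(t_0,T_0)$ and let $t_0\to0$. The bound on $\dot z$ is inherited from Proposition \ref{prop33}(ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Proposition \ref{prop41}, in the chart at $\bar w=w_0$, gives a local solution.

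\medskip
\textbf{Step 1: uniqueness.} Let $(\tilde w,\tilde z)$ be that solution, and let $(w,z)$ be another one with the same data, strong if $\beta=0$ and weak if $\beta>0$. For a short time both $w$ and $\tilde w$ lie in $\cO$. In the notation of Proposition \ref{prop32}, $e$ is continuous, $e(0)=0$, and $\lambda(\tilde z)^2$ is integrable. By (\ref{DM}), the last term in (\ref{diff}) is at most
\[
C|\dot{\tilde z}|\,\|b\|_Y|y| .
\]
If $\beta=0$, this is at most $Ce$, and Gronwall's inequality gives $e=0$. If $\beta>0$, put $D=c(\|y\|^2+\beta\|y_1\|_Y^2)$. Since $b=\int_0^ty_1$ and $|\dot{\tilde z}|\le C/t$, the term is at most
\[
\frac Ct\,\sqrt e\int_0^t\sqrt D .
\]
Lemma \ref{gron}, with $h=C/t$, again gives $e=0$.

The same argument works from any later time, in the chart at the position reached at that time, whenever one of the two solutions is strong there. Solutions are continuous in time, so they agree on their whole common interval. We obtain a maximal solution on some $[0,T^*)$, which is strong for positive times and with which every solution coincides.

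\medskip
\textbf{Step 2: continuation.} Assume that $T^*<\infty$ and that no contact occurs at $T^*$. Then the curves $\Gamma(t)$ stay in a compact set $\cK\subset\Omega$. Testing (\ref{strong}) with $(u-U_\cK,w_t)\in\cT(w)$ gives (\ref{enid}) with $U_\cK$ in place of $U_*$. As before, it follows that
\[
\sup_{t<T^*}\big(\|u\|_2+\|w_t\|_H+\|w\|_Y\big)+\int_0^{T^*}\|\nabla u\|_2^2dt<\infty .
\]
By (\ref{GN}), $w(t)$ converges in $C^1$ to some $\bar w\in Y$ as $t\uparrow T^*$, and $d(\bar w)>0$. We use the chart at $\bar w$. For $t$ near $T^*$ we have $\|w'(t)-\bar w'\|_\infty<\delta$, and $|z(t)|+\|w(t)\|_Y$ is bounded. Thus the time $T_1$ of Proposition \ref{prop31}, for the problem started at $t$, is independent of $t$.

For a.e.\ such $t$, the state of the solution satisfies the assumptions on the data in the relevant theorem; in particular, when $\beta=0$, (\ref{comp}) follows from (\ref{strong}). If $\alpha+\beta>0$, then $T_0=T_1$, and Proposition \ref{prop41} extends the solution beyond $T^*$. This contradiction proves Theorem \ref{thm2} and Theorem \ref{thm1}(i).

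Now let $\alpha=\beta=0$, and assume also that $\int_0^{T^*}\|\kappa_t\|_2^2dt<\infty$. Then $\lambda(z)^2$ is integrable up to $T^*$. Apply (\ref{diff}) to the solution and its translate by $h$, bounding the last term by $C|\dot z|\,\|b\|_Y|y|$. Integrate over $(t',t)$, divide by $h^2$, and let $h\to0$. On compact subintervals of $[0,T^*)$, $z$ is Lipschitz in $\cH$ and $w$ is Lipschitz in $Y$. Hence, for a.e.\ $t'<t$ near $T^*$,
\[
E_1(t)\le E_1(t')+C\int_{t'}^t\big(1+\lambda(z)^2\big)E_1 .
\]
So $E_1$ is essentially bounded up to $T^*$. Inequality (\ref{ell}) holds for strong solutions, with the same proof, and bounds $\|z\|_\cW$. Identity (\ref{init}), written at time $t$, then bounds the constant $K$ in (\ref{comp}). Therefore $T_0$ is bounded from below for a.e.\ starting time near $T^*$, and the solution extends again. This proves Theorem \ref{thm1}(ii).

\medskip
\textbf{Step 3: small data.} Under the assumptions of Theorem \ref{thm1}(iii), the bounds of Proposition \ref{prop34} allow us to pass to the limit, as in Proposition \ref{prop41}, on every bounded time interval. The limit is a global strong solution and inherits those bounds. Since $\|u\|_{H^1}\lesssim\|z\|+\|U\|_{H^1}$, the proof is complete.
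\end{proof}

\end{document}
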